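\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assA}{A1}
\newtheorem*{assB}{A2}
\newtheorem*{assC}{A2$'$}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Winf}{\mathcal{W}_\infty}
\newcommand{\De}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{From bounded couplings to Lipschitz transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

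\begin{abstract}
We prove that a transport of bounded displacement can be replaced by a Lipschitz one, with a dimension-free constant and without convexity. If $\nabla^2U\preceq\beta\Id$ and $\nabla^2V\succeq-K\Id$, and the probability measures $e^{-U}\De x$ and $e^{-V}\De x$ can be coupled within distance $D$, then the second is the image of the first under a map with Lipschitz constant $7\sqrt{1+\beta D^2}\,e^{2KD^2}$. Both potentials may be perturbed by Lipschitz functions, and two-sided Hessian bounds give a bi-Lipschitz homeomorphism. As a consequence, in the transport onto $\log$-Lipschitz perturbations, convexity of the source can be replaced by a logarithmic Sobolev inequality, or by a spectral gap if the perturbation is bounded. The method also shows that a semi-$\log$-concave measure is a Lipschitz image of a Gaussian as soon as it is a coarsely Lipschitz one, and that the time marginals of a Brownian motion with any bounded adapted drift are dimension-free Lipschitz images of the Gaussian.
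\end{abstract}

\section{Introduction}
This note is concerned with the following question. Given probability measures $\mu,\nu$ on $\bbR^d$, when is there a map $T$ with $T_\#\mu=\nu$ whose Lipschitz constant does not depend on $d$? Such a map carries Poincar\'e, logarithmic Sobolev and isoperimetric inequalities from $\mu$ to $\nu$, as well as lower bounds on all eigenvalues \cite{Mil18}.

The first answer is Caffarelli's theorem \cite{Caf00}: the optimal transport map from $e^{-U}\De x$ to $e^{-V}\De x$ is $\sqrt{\beta/\alpha}$-Lipschitz if $\nabla^2U\preceq\beta\Id$ and $\nabla^2V\succeq\alpha\Id$ with $\alpha>0$. Gozlan and Sylvestre \cite{GS25} obtained large-scale versions of this estimate. Recently Gw\'o\'zd\'z \cite{Gwo26} showed that the optimal map stays Lipschitz when both potentials are perturbed by Lipschitz functions, which settles a conjecture of Fathi, Mikulincer and Shenfeld.

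A second line of work uses the flow map of Kim and Milman \cite{KM12} and related flows, see \cite{Nee22,MS23,FMS24,BP25,CCE25,Ste26,CP26}. In particular, \cite{FMS24} transports a uniformly $\log$-concave measure, whose potential has bounded third derivative, onto its $\log$-Lipschitz perturbations. Our starting point is the paper of Conforti and Eichinger \cite{CE25}. They use reflection coupling to weaken uniform convexity to asymptotic convexity, and they allow a bound on the second derivative in place of the third.

The hypotheses of these theorems are of two kinds. Some are local and prescribe the regularity of the densities. The others are global and amount to strong convexity, at least at large distances. Our purpose is to show that the global hypotheses can be replaced by the existence of one coupling $(X,Y)$ of $\mu$ and $\nu$ with $|X-Y|\le D$. Nothing else is asked of this coupling, and neither measure needs to satisfy a functional inequality. Bounded couplings are much easier to produce than Lipschitz maps, because by Strassen's theorem it suffices to compare the measures of sets.

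The idea is to move along the coupling while adding Gaussian noise of \emph{increasing} variance. The velocity field induced by the coupling can expand strongly only where a certain conditional variance is large. At such points the heat flow contracts, and it does so at a higher order in that variance. Interpolations of this form are known as stochastic interpolants \cite{ABV23}. When one of the measures is a Dirac mass, our estimate reduces to the bound of Mikulincer and Shenfeld for Gaussian mixtures \cite[Theorem 2]{MS23}. Let us also mention that the stability of functional inequalities, as opposed to maps, under Wasserstein perturbations and a curvature lower bound was studied by Milman \cite{Mil12}.

The maps we build depend on the coupling. We make no claim about the optimal map or the Kim--Milman map.

The note is organized as follows. Section~\ref{sec:results} describes the construction and states the results. Section~\ref{sec:smoothing} contains the main estimate and its application to diffusions. In Section~\ref{sec:jacobian} we remove the Gaussian smoothing and prove the two-sided bounds. The appendix derives bounded couplings from isoperimetry.

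\section{Construction of the transport map and main results}\label{sec:results}
We write $\gamma_a$ for the centred Gaussian measure on $\bbR^d$ with covariance $a\Id$, $\varphi_a$ for its density, and $\Phi$ for the standard normal distribution function. The law of $X$ is $\cL(X)$. The distance $\Winf(\mu,\nu)$ is the least $D$ such that some coupling $(X,Y)$ of $\mu$ and $\nu$ satisfies $|X-Y|\le D$ almost surely. The letter $C$ denotes universal constants.

\subsection{Transport along a smoothed coupling}
For a suitable $t>0$, our map is the composition of three flows,
\begin{equation}\label{eq:chain}
\mu\ \longrightarrow\ \mu*\gamma_{t/2}\ \longrightarrow\ \nu*\gamma_t\ \longrightarrow\ \nu .
\end{equation}
The outer ones are the forward and backward heat flows, run for a short time. They use only the local regularity of $\mu$ and $\nu$. The middle one uses only the coupling. All three are controlled through the following standard lemma.

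\begin{lemma}\label{lem:flow}
\begin{enumerate}[label=(\roman*)]
\item Let $(\rho_s)_{s\in[s_0,s_1]}$ be a weakly continuous curve of probability measures solving $\partial_s\rho_s+\nabla\cdot(\rho_su_s)=0$. Assume that $u$ is Borel and $C^1$ in space, that $u$ and $\nabla u$ are locally bounded, and that $\iint|u_s|\,\De\rho_s\De s<\infty$. If $\ip{e}{\nabla u_s(y)e}\le\lambda(s)$ for all $y$ and all unit vectors $e$, with $\lambda$ integrable, then the flow of $u$ transports $\rho_{s_0}$ to $\rho_{s_1}$ and has Lipschitz constant at most $\exp(\int_{s_0}^{s_1}\lambda)$.
\item If $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly, and $T_n$ are $M$-Lipschitz maps with $(T_n)_\#\mu_n=\nu_n$, then a subsequence converges locally uniformly to an $M$-Lipschitz map $T$ with $T_\#\mu=\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), Gr\"onwall's lemma excludes explosion and gives the Lipschitz bound. The transport property is \cite[Proposition 8.1.8]{AGS08}. In (ii), choose a ball of measure greater than $1/2$ for all $\mu_n$ and $\nu_n$. Each $T_n$ maps some point of this ball into the ball, so the Arzel\`a--Ascoli theorem applies. The identity $(T_n)_\#\mu_n=\nu_n$ passes to the limit by tightness.
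\end{proof}

We now state the assumptions. Let $K,L,\beta\ge0$. The first assumption concerns the target.

\begin{assA}
$\nu(\De x)\propto e^{-V(x)-W_1(x)}\De x$, where $V+\frac K2|\cdot|^2$ is convex with values in $(-\infty,+\infty]$ and $W_1$ is $L$-Lipschitz.
\end{assA}

\noindent It is complemented by an upper bound on the source, or strengthened to two-sided bounds on both measures.

\begin{assB}
$\mu(\De x)\propto e^{-U(x)-W_0(x)}\De x$, where $\frac\beta2|\cdot|^2-U$ is finite and convex and $W_0$ is $L$-Lipschitz.
\end{assB}

\begin{assC}
$\mu(\De x)\propto e^{-U(x)-W_0(x)}\De x$ and $\nu(\De x)\propto e^{-V(x)-W_1(x)}\De x$, where $U,V\in C^1(\bbR^d)$ have $K$-Lipschitz gradients and $W_0,W_1$ are $L$-Lipschitz.
\end{assC}

\noindent No relation between $U$ and $V$ is imposed. Here is the main result.

\begin{theorem}\label{thm:main}
Let $D>0$ and let $\mu,\nu$ be probability measures on $\bbR^d$ with $\Winf(\mu,\nu)\le D$.
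\begin{enumerate}[label=(\roman*)]
\item Under \textbf{A1} and \textbf{A2} there is a map $T$ with $T_\#\mu=\nu$ and
\begin{equation}\label{eq:main}
\Lip(T)\le 7\sqrt{1+\beta D^2}\,\exp\big(2KD^2+10LD\big).
\end{equation}
\item Under \textbf{A2$'$} there is a homeomorphism $T$ of $\bbR^d$ with $T_\#\mu=\nu$ such that both $T$ and $T^{-1}$ have Lipschitz constant at most
\[
\exp\exp\big(C(1+KD^2+L^2D^2)\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The dependence of \eqref{eq:main} on each of $\beta D^2$, $KD^2$ and $LD$ is optimal up to the numerical constants, already for $d=1$.

If $\mu=\gamma_{1/\beta}$ and $\nu$ is its convolution with the uniform law on $[-D,D]$, then $K=L=0$. The Gaussian Poincar\'e inequality forces $\Lip(T)^2\ge1+\beta D^2/3$.

Next, varying an example from \cite{FMS24}, let $\mu=\gamma_1$ and $\nu=Z^{-1}e^{-n\chi}\mu$. Here $\chi\ge0$ is smooth, even and supported in $[-1,1]$, with $\chi(0)>0$ and $|\chi'|,|\chi''|\le1$. Since $2\Phi(-1)\le Z\le1$, a comparison of tails shows that the monotone map moves points by at most $1$. Assumption \textbf{A1} holds with $(K,L)=(n,0)$ and also with $(K,L)=(0,n)$. Gaussian isoperimetry, applied to $T^{-1}((-\infty,0])$, gives $\Lip(T)\ge Ze^{n\chi(0)}$ for every transport map $T$.

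We do not expect the double exponential in (ii) to be optimal.
\end{remark}

\subsection{Perturbations, coarse maps and diffusions}
We first return to the problem of \cite{FMS24,CE25}. Denote by $C_{LS}$ and $C_P$ the best constants in $\mathrm{Ent}_\mu(f^2)\le2C_{LS}\int|\nabla f|^2\De\mu$ and $\Var_\mu(f)\le C_P\int|\nabla f|^2\De\mu$.

\begin{corollary}\label{cor:pert}
Let $\mu\propto e^{-U}\De x$ with $U$ smooth and $\nabla^2U\succeq-K\Id$. Let $W$ be $L$-Lipschitz and $\nu\propto e^{-W}\mu$. Then $\Winf(\mu,\nu)\le D$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $C_{LS}<\infty$ and $D=C\,C_{LS}(1+KC_{LS})L$;
\item $C_P<\infty$, $W$ is bounded and $D=C\sqrt{C_P(1+KC_P)}\,\osc W$.
\end{enumerate}
If in addition $\nabla^2U\preceq\beta\Id$, then $\nu$ is the image of $\mu$ under a map satisfying \eqref{eq:main}. It is also the image of $\mu$ under a bi-Lipschitz homeomorphism whose constants depend only on $K,\beta,L,D$.
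\end{corollary}

\begin{remark}
Case (a) is a transport form of the theorem of Aida and Shigekawa \cite{AS94} on the stability of logarithmic Sobolev inequalities under Lipschitz perturbations. It holds for every source with bounded Hessian. Case (b) allows exponential tails. In view of the recent proof of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL26}, it applies with $D=C\osc W$ to all smooth isotropic $\log$-concave sources.

In the setting of \cite{CE25}, one has $\ip{\nabla U(x)-\nabla U(y)}{x-y}\ge\kappa_U(|x-y|)|x-y|^2$ with $\liminf_{r\to\infty}\kappa_U(r)>0$. As in \cite{KMP24}, start the Langevin diffusions of $\mu$ and $\nu$ at the same point and drive them by the same noise. They stay within distance $D=\sup\{r:r\kappa_U(r)\le L\}$, so $\Winf(\mu,\nu)\le D$ by ergodicity. For bounded $\nabla^2U$, \eqref{eq:main} then gives a constant $\exp(O(L^2))$ as $L\to\infty$, where the bound of \cite{CE25} is at least doubly exponential. Their alternative hypothesis on $\nabla^3U$ permits unbounded Hessians. We cover such sources only with an auxiliary Gaussian variable, through the next theorem.
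\end{remark}

For $M,D>0$, call a coupling of a measure on $\bbR^m$ and a measure on $\bbR^d$ \emph{$(M,D)$-coarsely Lipschitz} if it is concentrated on a set $\Gamma$ such that
\[
|y-y'|\le M|x-x'|+D\qquad\text{for all }(x,y),(x',y')\in\Gamma .
\]
For example, a coupling within distance $D$ is $(1,2D)$-coarsely Lipschitz.

\begin{theorem}\label{thm:coarse}
Let $\mu$ be any probability measure on $\bbR^m$ and let $\nu$ satisfy \textbf{A1}. If they admit an $(M,D)$-coarsely Lipschitz coupling, then there is $T:\bbR^m\times\bbR^d\to\bbR^d$ with $T_\#(\mu\otimes\gamma_1)=\nu$ and
\[
|T(x,g)-T(x',g')|\le21\,e^{32KD^2+36LD}\big(M|x-x'|+D|g-g'|\big).
\]
\end{theorem}

Take $\mu$ to be a standard Gaussian. Then, among measures satisfying \textbf{A1}, the Lipschitz images of Gaussians are exactly the coarsely Lipschitz ones. For $\log$-concave $\nu$, and sources of arbitrary dimension, the best Lipschitz constant and the infimum of $M+D$ agree up to a factor $21$.

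In the last result no regularity of the target is assumed. Let $B$ be a Brownian motion in $\bbR^d$ with respect to some filtration, and let $b$ be a progressively measurable process.

\begin{theorem}\label{thm:ito}
\begin{enumerate}[label=(\roman*)]
\item Let $X_t=x+\int_0^tb_s\,\De s+B_t$. Assume that $|b_t|\le\ell(t)$ for a positive continuous function $\ell$ on $[0,\tau)$ with
\[
I:=\int_0^\tau\frac{\ell(t)}{\sqrt{\tau-t}}\,\De t<\infty .
\]
Then $\cL(X_\tau)$ is the image of $\gamma_1$ under a map with Lipschitz constant $\sqrt\tau\exp(\frac32I+I^2)$.
\item Let $\De X_t=(-X_t+b_t)\De t+\sqrt2\,\De B_t$ with $X_0=x$ and $|b_t|\le L$. Then for every $t$, $\cL(X_t)$ is the image of $\gamma_1$ under a map with Lipschitz constant $\exp(3L+3L^2)$. The same holds for every invariant probability measure of $\De X_t=(-X_t+v(X_t))\De t+\sqrt2\,\De B_t$, where $v$ is Borel and $|v|\le L$.
\end{enumerate}
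\end{theorem}

\begin{remark}
For $v=-\nabla W$ the invariant measure is a $\log$-Lipschitz perturbation of $\gamma_1$, and we recover the existence of a Lipschitz map in the Gaussian case of \cite{FMS24}. For other $v$ there is in general no formula for the density. Logarithmic Sobolev inequalities for such steady states are studied in \cite{MW24}. By Theorem~\ref{thm:ito} they inherit the logarithmic Sobolev and isoperimetric inequalities of the Gaussian with constants depending only on $L$.
\end{remark}

\section{Couplings and Gaussian smoothing}\label{sec:smoothing}
This section treats the middle arrow of \eqref{eq:chain}. Let $X$ be a random vector in $\bbR^d$ and $a>0$. The measure $\cL(X)*\gamma_a$ has the smooth positive density $\rho(y)=\bbE[\varphi_a(y-X)]$, and $\int|\nabla\rho|\le\sqrt{d/a}$. For a random variable $\xi$ on the same probability space set
\[
\bbE_y[\xi]=\frac{\bbE[\xi\,\varphi_a(y-X)]}{\rho(y)},
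\]
and let $\Cov_y$ and $\Var_y$ be the corresponding covariance and variance. Differentiating under the expectation gives, for bounded $\xi$ and unit vectors $e$,
\begin{equation}\label{eq:tweedie}
\partial_e\bbE_y[\xi]=\frac{\Cov_y(\xi,\ip eX)}{a},\qquad
\partial^2_{ee}\log\rho(y)=\frac{\Var_y\ip eX}{a^2}-\frac1a .
\end{equation}

\begin{proposition}\label{prop:key}
Let $\sigma\ge0$ and $X_s=X_0+\int_0^sb_r\,\De r+\sigma B_s$ for $s\in[0,\tau]$. Here $X_0$ is any initial condition measurable at time $0$, and $|b_s|\le\ell(s)$ with $\ell$ continuous on $[0,\tau]$. Let $a\in C^1([0,\tau])$ satisfy $a>0$ and $c:=\sigma^2+a'>0$. Then $\cL(X_\tau)*\gamma_{a(\tau)}$ is the image of $\cL(X_0)*\gamma_{a(0)}$ under a map with Lipschitz constant
\[
\exp\left(\frac12\int_0^\tau\Big(\frac{c(s)}{a(s)}+\frac{\ell(s)^2}{c(s)}\Big)\De s\right).
\]
\end{proposition}
\begin{proof}
Let $\rho_s(y)=\bbE[\varphi_{a(s)}(y-X_s)]$, and let $\bbE_y$ refer to $X_s$ and $a(s)$. By It\^o's formula and the identity $\partial_a\varphi_a=\frac12\Delta\varphi_a$,
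\[
\partial_s\rho_s=-\nabla\cdot\bbE[b_s\,\varphi_{a(s)}(\cdot-X_s)]+\frac{c(s)}2\Delta\rho_s .
\]
This is the continuity equation with velocity
\[
u_s(y)=\bbE_y[b_s]-\frac{c(s)}2\nabla\log\rho_s(y).
\]
The function $\rho$ is jointly continuous and positive, $b$ is bounded, and $a$ is bounded away from zero. Hence $u$ has the regularity and integrability required in Lemma~\ref{lem:flow}(i).

Fix $s$, $y$ and a unit vector $e$, and put $z=a^{-1}(\Var_y\ip e{X_s})^{1/2}$. We have no bound on $z$. However, $\Var_y\ip e{b_s}\le\ell^2$, so \eqref{eq:tweedie} and the Cauchy--Schwarz inequality give
\[
\ip{e}{\nabla u_s(y)e}=\frac{\Cov_y(\ip e{b_s},\ip e{X_s})}{a}-\frac c2z^2+\frac c{2a}
\le\ell z-\frac c2z^2+\frac c{2a}\le\frac{\ell^2}{2c}+\frac c{2a}.
\]
We conclude with Lemma~\ref{lem:flow}(i).
\end{proof}

\begin{corollary}\label{cor:key}
Let $\mu,\nu$ be arbitrary probability measures with $\Winf(\mu,\nu)\le D$, and let $0<a_0<a_1$. Then $\nu*\gamma_{a_1}$ is the image of $\mu*\gamma_{a_0}$ under a map with Lipschitz constant
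\[
\sqrt{\frac{a_1}{a_0}}\,\exp\left(\frac{D^2}{2(a_1-a_0)}\right).
\]
\end{corollary}
\begin{proof}
Let $(X,Y)$ be a coupling with $|Y-X|\le D$, measurable at time $0$. Apply Proposition~\ref{prop:key} with $\tau=1$, $\sigma=0$, $X_0=X$, $b_s=Y-X$ and $a(s)=a_0+s(a_1-a_0)$.
\end{proof}

When $\sigma>0$, the condition $c>0$ allows $a$ to decrease. The noise of the process can then gradually replace the smoothing, until none is left at the final time.

\begin{proof}[Proof of Theorem~\ref{thm:ito}]
\underline{Proof of (i).} Set
\[
\varepsilon=\frac1{2(1+I)},\qquad c(t)=\varepsilon\,\ell(t)\sqrt{\tau-t},\qquad a(t)=\int_t^\tau(1-c(s))\,\De s ,
\]
so that $c=1+a'$. Since $\int_t^\tau c\le\varepsilon I(\tau-t)$, we have $(\tau-t)/2\le a(t)\le\tau-t$. Therefore
\[
\frac12\int_0^\tau\Big(\frac ca+\frac{\ell^2}c\Big)\De t\le\varepsilon I+\frac I{2\varepsilon}\le\frac32I+I^2 .
\]
Apply Proposition~\ref{prop:key} with $\sigma=1$ on $[0,\tau']$, where $\tau'<\tau$, and compose with $g\mapsto x+\sqrt{a(0)}\,g$. This transports $\gamma_1$ to $\cL(X_{\tau'})*\gamma_{a(\tau')}$ with the stated constant. As $\tau'\uparrow\tau$ these measures converge weakly to $\cL(X_\tau)$, and Lemma~\ref{lem:flow}(ii) applies.

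\underline{Proof of (ii).} We may assume $L,t>0$. For $s\le t$,
\[
e^{s-t}X_s=e^{-t}x+\int_0^se^{r-t}b_r\,\De r+\sqrt2\int_0^se^{r-t}\,\De B_r .
\]
In the time $\theta=e^{2(s-t)}-e^{-2t}$, which ranges over $[0,\tau]$ with $\tau=1-e^{-2t}$, the last term is a Brownian motion. The drift is bounded by the function $\ell$ defined by $\ell(\theta)\De\theta=Le^{s-t}\De s$. Thus (i) applies with $\tau\le1$ and
\[
I=L\int_0^t\frac{e^{s-t}}{\sqrt{1-e^{2(s-t)}}}\,\De s\le\frac{\pi L}2 ,
\]
which gives the first claim.

Now let $X$ be a stationary solution of the equation with drift $-x+v(x)$. The first claim applies to $X_t-e^{-t}X_0$, with $b_t=v(X_t)$. The law of this process converges to the invariant measure as $t\to\infty$, and we use Lemma~\ref{lem:flow}(ii) again.
\end{proof}

\section{Bounds on the Jacobian}\label{sec:jacobian}
\subsection{One-sided bounds}
We turn to the outer arrows of \eqref{eq:chain}. Short-time estimates of this kind are known. The proof of (i) below is the argument of Brigati and Pedrotti \cite{BP25}, and (ii) is a Cram\'er--Rao bound.

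\begin{proposition}\label{prop:heat}
\begin{enumerate}[label=(\roman*)]
\item Under \textbf{A1}, for $t>0$ with $2Kt\le1$,
\begin{equation}\label{eq:upper}
\nabla^2\log(\nu*\varphi_t)\preceq\Big(2K+\frac{6L}{\sqrt t}+4L^2\Big)\Id ,
\end{equation}
and $\nu$ is the image of $\nu*\gamma_t$ under a map with Lipschitz constant $\exp(Kt+6L\sqrt t+2L^2t)$.
\item Under \textbf{A2}, for $t>0$,
\begin{equation}\label{eq:lower}
\nabla^2\log(\mu*\varphi_t)\succeq-\Big(\frac\beta{1+\beta t}+\frac L{\sqrt t}\Big)\Id ,
\end{equation}
and $\mu*\gamma_t$ is the image of $\mu$ under a map with Lipschitz constant $\sqrt{1+\beta t}\,\exp(L\sqrt t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X\sim\nu$ and $a=t$. Under $\bbE_y$, the law of $X$ is an $L$-$\log$-Lipschitz perturbation of an $\alpha$-uniformly $\log$-concave measure, with $\alpha=1/t-K$. These two measures are at $\Winf$-distance at most $L/\alpha$ \cite{KMP24}. The second has covariance at most $\alpha^{-1}\Id$ by the Brascamp--Lieb inequality. Since $\alpha^{-1}\le t+2Kt^2\le2t$,
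\[
\Var_y\ip eX\le\big(\alpha^{-1/2}+L/\alpha\big)^2\le t+2Kt^2+6Lt^{3/2}+4L^2t^2 .
\]
Together with \eqref{eq:tweedie} this gives \eqref{eq:upper}.

Now let $X\sim\mu$. Under $\bbE_y$, condition on the component of $X$ orthogonal to $e$. Almost surely, $\ip eX$ then has a density $f=e^{-\Psi-h}$ with finite moments, where $\Psi(z)-\frac12(\beta+1/t)z^2$ is concave and $h$ is $L$-Lipschitz. Let $m$ and $v^2$ be its mean and variance, and let $k$ be a supergradient of $\Psi$ at $m$. For almost every $z$,
\[
\big((z-m)f(z)\big)'\ge\Big(1-k(z-m)-(\beta+1/t)(z-m)^2-L|z-m|\Big)f(z).
\]
The function $(z-m)f(z)$ is integrable, so it tends to zero along some sequences going to $\pm\infty$. Integrating between these gives $1\le(\beta+1/t)v^2+Lv$. Hence either $v^2\ge t$ or $v^2\ge t(1-L\sqrt t)/(1+\beta t)$, and the latter bound holds in both cases. By the law of total variance it also holds for $\Var_y\ip eX$. Then \eqref{eq:lower} follows from \eqref{eq:tweedie}.

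Finally, the heat flow $\rho_s=\mu*\varphi_s$ has velocity $-\frac12\nabla\log\rho_s$, and the reversed heat flow of $\nu$ has velocity $\frac12\nabla\log(\nu*\varphi_s)$. Apply Lemma~\ref{lem:flow}(i) for $s\in[\varepsilon,t]$ and let $\varepsilon\to0$ using Lemma~\ref{lem:flow}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Define $t$ by
\begin{equation}\label{eq:t}
\frac1t=2K+\frac LD+\frac1{D^2}.
\end{equation}
Then $Kt\le\frac12$, $t\le D^2$ and $L^2t\le LD$. By Corollary~\ref{cor:key} and Proposition~\ref{prop:heat}(i), the last two arrows of \eqref{eq:chain} compose to a map $S$ from $\mu*\gamma_{t/2}$ to $\nu$ with
\begin{equation}\label{eq:S}
\Lip(S)\le\sqrt2\,e^{1+2KD^2+LD}\,e^{\frac12+8LD}\le7e^{2KD^2+9LD}.
\end{equation}
So far no assumption on $\mu$ has been used other than $\Winf(\mu,\nu)\le D$. By Proposition~\ref{prop:heat}(ii), the first arrow contributes a factor of at most $\sqrt{1+\beta D^2}\,e^{LD}$.
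\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
In the projection of $\Gamma$ on $\bbR^m$, choose a maximal set $N$ of points at mutual distance at least $D/M$. For $x\in N$ choose $F(x)$ with $(x,F(x))\in\Gamma$. Then $F$ is $2M$-Lipschitz on $N$, and by Kirszbraun's theorem it extends to a $2M$-Lipschitz map $\bbR^m\to\bbR^d$.

Given $(x,y)\in\Gamma$, there is $x'\in N$ with $|x-x'|\le D/M$. Therefore
\[
|y-F(x)|\le|y-F(x')|+|F(x')-F(x)|\le4D ,
\]
and $\Winf(F_\#\mu,\nu)\le4D$. Take $t$ and $S$ as in \eqref{eq:t} and \eqref{eq:S}, with $F_\#\mu$ and $4D$ in place of $\mu$ and $D$. Since $\sqrt{t/2}\le3D$, the map $T(x,g)=S(F(x)+\sqrt{t/2}\,g)$ has the required properties.
\end{proof}

\subsection{Two-sided bounds}
The flow of Proposition~\ref{prop:key} may contract without bound. To control the inverse as well, we keep the smoothing fixed and interpolate the densities linearly, as in Moser's construction \cite{Mos65}. The coupling is used to solve the divergence equation.

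Assume \textbf{A2$'$}. The quantities $KD^2$ and $LD$ are invariant under dilations, so we may assume that $2K+L^2+D^{-2}=1$. Then
\begin{equation}\label{eq:normal}
K\le\tfrac12,\qquad L\le1,\qquad D^2=1+2KD^2+L^2D^2 .
\end{equation}
Let $(X,Y)$ be a coupling of $\mu$ and $\nu$ such that $\xi=Y-X$ satisfies $|\xi|\le D$. Write $\varphi=\varphi_1$ and $X_r=X+r\xi$, and set
\[
p=\mu*\varphi,\qquad q=\nu*\varphi,\qquad w=\log\frac qp,\qquad j(y)=\int_0^1\bbE[\xi\,\varphi(y-X_r)]\,\De r .
\]
Differentiating $\bbE[\varphi(y-X_r)]$ in $r$ shows that $\nabla\cdot j=p-q$. We also set
\[
\psi_0(y)=\log\bbE\big[e^{\ip yX-|X|^2/2}\big],\qquad\psi_1(y)=\log\bbE\big[e^{\ip yY-|Y|^2/2}\big],\qquad m_r=(1-r)\nabla\psi_0+r\nabla\psi_1 .
\]
Then $w=\psi_1-\psi_0$, $\nabla\log p=m_0-y$ and $\nabla\log q=m_1-y$. By \eqref{eq:upper} and \eqref{eq:normal}, $\nabla^2\psi_i\preceq12\Id$ for $i=0,1$.

The next lemma bounds the intermediate measures by the two endpoints. We do not assume that $\nabla w$ is bounded, and the last factor in the estimate compensates for this.

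\begin{lemma}\label{lem:holder}
Let $G=|\nabla w|^2/26$. For all $y,\theta\in\bbR^d$ and $r\in[0,1]$,
\[
\bbE\big[e^{\ip\theta{X_r-m_r(y)}}\varphi(y-X_r)\big]\le e^{D^2/4+6|\theta|^2}\,p(y)^{1-r}q(y)^r\,e^{-r(1-r)G(y)} .
\]
\end{lemma}
\begin{proof}
For $z\in\bbR^d$ put $y_0=y+\theta-rz$ and $y_1=y+\theta+(1-r)z$. Expanding the squares gives
\[
\ip{y+\theta}{X_r}-\frac{|X_r|^2}2=(1-r)\Big(\ip{y_0}X-\frac{|X|^2}2\Big)+r\Big(\ip{y_1}Y-\frac{|Y|^2}2\Big)+r(1-r)\Big(\frac{|\xi|^2}2-\ip z\xi\Big).
\]
The last bracket is at most $D^2+|z|^2/2$. By H\"older's inequality and then Taylor's formula at $y$,
\begin{align*}
\log\bbE\big[e^{\ip{y+\theta}{X_r}-|X_r|^2/2}\big]
&\le(1-r)\psi_0(y_0)+r\psi_1(y_1)+r(1-r)\big(D^2+\tfrac12|z|^2\big)\\
&\le(1-r)\psi_0(y)+r\psi_1(y)+\ip{m_r(y)}\theta+6|\theta|^2\\
&\qquad+r(1-r)\big(D^2+\ip{\nabla w(y)}z+\tfrac{13}2|z|^2\big).
\end{align*}
Choose $z=-\nabla w(y)/13$, exponentiate, and multiply by $\varphi(y)e^{-\ip\theta{m_r(y)}}$.
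\end{proof}

Let $H(t)=1/(1+e^{-t})$. Its derivative $H'=H(1-H)$ is even and bounded by $e^{-|t|}$. For $t\in\bbR$ define
\[
\rho_t=(1-H(t))\,p+H(t)\,q,\qquad u_t=H'(t)\,\frac j{\rho_t}.
\]
Then $\partial_t\rho_t+\nabla\cdot(\rho_tu_t)=0$, and $\rho_t$ goes from $p$ at $t=-\infty$ to $q$ at $t=+\infty$.

\begin{proposition}\label{prop:twosided}
There is $A$ with $1\le A\le CDe^{D^2/4}$ such that, on $\bbR\times\bbR^d$, we have $|u_t|\le A$ and
\begin{align}
|\ip{\nabla w}{u_t}|&\le\frac A{\sqrt{1+|w|}},\label{eq:slow}\\
\|\nabla u_t\|_{\mathrm{op}}&\le A\Big(H'(t)+H'(t+w)+\int_0^1H'(t+rw)\,\De r\Big).\label{eq:grad}
\end{align}
\end{proposition}
\begin{proof}
Exchanging $\mu$ and $\nu$ and reversing $t$ changes the signs of $w$ and $u$, and leaves the claims unchanged. We may therefore work at a point $y$ where $w\ge0$. Put $s=H(t)$ and $\vartheta=sq/\rho_t=H(t+w)\ge s$. Then $\nabla\log\rho_t=m_\vartheta-y$, so for a unit vector $e$,
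\[
\partial_eu_t=\frac{s(1-s)}{\rho_t}\int_0^1\bbE\big[\xi\,\ip e{X_r-m_\vartheta}\,\varphi(y-X_r)\big]\De r .
\]
Write $X_r-m_\vartheta=(X_r-m_r)+(r-\vartheta)\nabla w$ and use Lemma~\ref{lem:holder} with $\theta=0$ and $\theta=\pm e$. With $A_0=2e^6De^{D^2/4}$, we obtain
\[
|u_t|\le A_0\int_0^1k(r)\,\De r,\qquad|\partial_eu_t|\le A_0\int_0^1\big(1+|r-\vartheta|\,|\nabla w|\big)k(r)\,\De r ,
\]
where
\[
k(r)=\frac{s(1-s)}{\rho_t}\,p^{1-r}q^re^{-r(1-r)G}=(1-s)\vartheta\,e^{-(1-r)w-r(1-r)G}.
\]
For $x\ge0$ one has $\int_0^1e^{-r(1-r)x}\De r\le C/(1+x)$. Moreover $(1-r)e^{-(1-r)w}\le1/(1+w)$. Hence
\[
\int_0^1k(r)\,\De r\le\frac{C(1-s)\vartheta}{1+w+G},\qquad\int_0^1(1-r)k(r)\,\De r\le\frac{C(1-s)\vartheta}{(1+w)(1+G)} .
\]
As $|\nabla w|=\sqrt{26G}$, the first of these inequalities gives the bound on $|u_t|$ and \eqref{eq:slow}. Using $|r-\vartheta|\le(1-r)+(1-\vartheta)$, the two together give
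\[
|\partial_eu_t|\le CA_0\Big(\frac{(1-s)\vartheta}{1+w}+\vartheta(1-\vartheta)\Big).
\]
Finally, $\vartheta(1-\vartheta)=H'(t+w)$ and
\[
(1-s)\vartheta\le s(1-s)+(\vartheta-s)=H'(t)+w\int_0^1H'(t+rw)\,\De r .
\]
This proves \eqref{eq:grad}.
\end{proof}

When $w$ is unbounded, the supremum in space of the right-hand side of \eqref{eq:grad} is not integrable in time. We therefore integrate along trajectories, on which $w$ varies slowly by \eqref{eq:slow}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The field $u$ is smooth, bounded and Lipschitz in space, so it generates a flow of diffeomorphisms. Let $(y_t)_{t\in\bbR}$ be a trajectory. Fix $r\in[0,1]$ and set
\[
\zeta(t)=t+r\,w(y_t),\qquad E=\{t:|w(y_t)|\le4A^2\}.
\]
By \eqref{eq:slow}, $\zeta'\ge\frac12$ outside $E$ and $\zeta'\ge-A$ on $E$. On $E$ we also have $H'(\zeta(t))\le\min(1,e^{4A^2-|t|})$, so $\int_EH'(\zeta)\,\De t\le10A^2$. Since $H$ takes values in $(0,1)$, the integral of $H'(\zeta)\zeta'$ over any bounded interval is at most $1$. Consequently $\frac12\int_{\bbR\setminus E}H'(\zeta)\,\De t\le1+10A^3$, and
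\[
\int_\bbR H'\big(t+r\,w(y_t)\big)\,\De t\le32A^3 .
\]
With \eqref{eq:grad}, this gives $\int_\bbR\|\nabla u_t(y_t)\|_{\mathrm{op}}\,\De t\le96A^4$ on every trajectory. By Gr\"onwall's lemma, the flow from time $-n$ to time $n$ and its inverse are both $e^{96A^4}$-Lipschitz. This flow transports $\rho_{-n}$ to $\rho_n$. Letting $n\to\infty$ in Lemma~\ref{lem:flow}(ii), we obtain a map $S$ from $\mu*\gamma_1$ to $\nu*\gamma_1$ that distorts distances by a factor of at most $e^{96A^4}$.

Under \textbf{A2$'$}, each of $\mu$ and $\nu$ satisfies both \eqref{eq:upper} and \eqref{eq:lower}, with $\beta=K$. By \eqref{eq:normal}, their heat flow maps $F^\mu_\varepsilon$ and $F^\nu_\varepsilon$ from time $\varepsilon$ to time $1$ are therefore diffeomorphisms with universal bi-Lipschitz constants. The map $(F^\nu_\varepsilon)^{-1}\circ S\circ F^\mu_\varepsilon$ transports $\mu*\gamma_\varepsilon$ to $\nu*\gamma_\varepsilon$. Letting $\varepsilon\to0$ gives a map $T$ with $T_\#\mu=\nu$ and
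\[
C^{-1}e^{-96A^4}|x-x'|\le|T(x)-T(x')|\le Ce^{96A^4}|x-x'| .
\]
The range of $T$ is closed and has full $\nu$-measure. Since $\nu$ has a positive density, $T$ is onto. The stated constant follows from $A\le CDe^{D^2/4}$ and \eqref{eq:normal}.
\end{proof}

\appendix
\section{Bounded couplings from isoperimetry}
It remains to prove Corollary~\ref{cor:pert}. Let $E^r$ be the closed $r$-neighbourhood of a set $E$, and let $H$ be the logistic function as above. We use two known results.

\begin{itemize}
\item Strassen's theorem \cite{Str65}: if $\nu(E)\le\mu(E^D)$ for all closed sets $E$, then $\Winf(\mu,\nu)\le D$.
\item Let $U$ be smooth with $\nabla^2U\succeq-K\Id$. If $C_{LS}<\infty$, respectively $C_P<\infty$, then for all Borel sets $E$ and all $r>0$,
\begin{align}
\mu(E^r)&\ge\Phi\big(\Phi^{-1}(\mu(E))+\sqrt\kappa\,r\big),&\kappa^{-1}&=C\,C_{LS}(1+KC_{LS}),\label{eq:gauss}\\
\mu(E^r)&\ge H\big(H^{-1}(\mu(E))+hr\big),&h^{-2}&=C\,C_P(1+KC_P).\label{eq:cheeger}
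\end{align}
These are the isoperimetric inequalities of Bakry--Ledoux and Buser--Ledoux, see \cite[Section 4]{BL96} and \cite[Section 5]{Led04}, in their equivalent integrated form \cite{BH97}.
\end{itemize}

For uniformly $\log$-concave $\mu$, the comparison of $\nu(E)$ with a Gaussian shift used below is due to Gopi, Lee and Liu \cite{GLL22}.

\begin{proof}[Proof of Corollary~\ref{cor:pert}]
By Theorem~\ref{thm:main}, only the bounds on $\Winf(\mu,\nu)$ need a proof. We may assume that $W$ is not constant. Let $E$ be closed with $0<\mu(E)<1$.

\underline{Case (a).} Let $g(z)=\inf\{c:\mu(-W\le c)\ge\Phi(z)\}$. This nondecreasing function maps the standard Gaussian $\gamma$ on $\bbR$ to the law of $-W$ under $\mu$. Since $\{-W\le c\}^r\subset\{-W\le c+Lr\}$, inequality \eqref{eq:gauss} gives $g(z+\sqrt\kappa\,r)\le g(z)+Lr$. Thus $g(z)-\lambda z$ is nonincreasing for $\lambda=L/\sqrt\kappa$. Writing $\mu(E)=\Phi(-z_0)$, we get
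\[
\nu(E)\le\frac{\int_{z_0}^\infty e^{g}\,\De\gamma}{\int_\bbR e^{g}\,\De\gamma}\le\frac{\int_{z_0}^\infty e^{\lambda z}\,\De\gamma(z)}{\int_\bbR e^{\lambda z}\,\De\gamma(z)}=\Phi(\lambda-z_0)\le\mu(E^{L/\kappa}).
\]
The first inequality is the rearrangement inequality. The second holds because $e^{g(z)-\lambda z}$ is nonincreasing. The last is \eqref{eq:gauss}. By Strassen's theorem, $\Winf(\mu,\nu)\le L/\kappa$.

\underline{Case (b).} We have $\nu(E)/\nu(E^c)\le e^{\osc W}\mu(E)/\mu(E^c)$, that is,
\[
\nu(E)\le H\big(H^{-1}(\mu(E))+\osc W\big).
\]
By \eqref{eq:cheeger} and Strassen's theorem, $\Winf(\mu,\nu)\le h^{-1}\osc W$.
\end{proof}

\end{document}
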